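\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\DSB}{DSB}
\DeclareMathOperator{\SRB}{SRB}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
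\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\rt}{\widetilde{\mathfrak r}}
\newcommand{\La}{\Lambda}
\newcommand{\gau}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A vanishing theorem and a Delta formula for\\
diagonal super coinvariants in type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ordered $q$-Stirling numbers of type $B$ give the Hilbert series of the
hyperoctahedral coinvariant algebra in one commuting and one anticommuting set
of variables. We add a second commuting set, which is the setting of Zabrocki's
conjecture in type $A$. We prove that the trigraded multiplicity of every
irreducible $(\lambda,\nu)$ with $\nu_1\le3$ is given by a wreath Delta
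operator, and that the bound $3$ is best possible. The full Delta expression is
the character of a quotient of dimension $\sum_k\binom nk(2k+1)^n$, and it
factors when $t=1/q$. These results come from a vanishing theorem: the dual of
a type $B$ Procesi bundle, tensored with any number of tautological bundles, has
no higher cohomology. This is the type $B$ analogue of a conjecture of Haiman.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\C$. Write $[n]=\{1,\ldots,n\}$, and let $[n]_q$, $[2n]_q!!$ and
$\gau nk_q$ be the usual $q$-analogues. Let $W=W_n$ be the group of signed
permutations of $[n]$, and let $W_D$ be the subgroup supported on
$D\subseteq[n]$. Its irreducible characters $\chi^{\lambda,\nu}$ are indexed by
pairs of partitions of total size $n$. Our convention is that
$\chi^{(n),\emptyset}$ is trivial and $\chi^{\emptyset,(1^n)}=\det$.

\subsection{Diagonal super coinvariants}

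Let $S=\C[x_1,y_1,\ldots,x_n,y_n]$, write $p_i=(x_i,y_i)$, and let
$\Omega=S\otimes\La(\theta_1,\ldots,\theta_n)$. The group $W$ acts on each of
the three sets of variables by signed permutations.

\begin{defn}
The {\em type $B$ diagonal super coinvariant algebra} $\DSB_n$ is the quotient
of $\Omega$ by the ideal generated by the invariants without constant term.
\end{defn}

A superscript $e$ will indicate the part of $\theta$-degree $e$. We write $\ch$
for the $W$-character, with $q$ and $t$ recording the degrees in $x$ and $y$.
Call $f\in\C[x,y]$ {\em even} or {\em odd} according to the parity of the total
degrees of its terms. As usual, $\Omega^W$ is generated by the power sums
\begin{equation}\label{power}
\sum_i f(p_i)\quad(f\text{ even},\ f(0)=0),
\qquad
\sum_i\theta_i\,g(p_i)\quad(g\text{ odd}).
\end{equation}

The part of $\DSB_n$ of $y$-degree zero is the super coinvariant algebra
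$\SRB_n$. Sagan and Swanson~\cite{SS} studied it by means of the polynomials
$$
S_B^o[n,k]=[2k]_q!!\ h_{n-k}([1]_q,[3]_q,\ldots,[2k+1]_q),
$$
which Swanson and Wallach~\cite{SW} had predicted to be the Hilbert series of
the $\SRB_n^{n-k}$.

\subsection{Existing literature}

With one commuting set of variables the picture is now complete in types $A$
and $B$. In type $A$, the Hilbert series was found by Rhoades and
Wilson~\cite{RW}, the basis proposed in~\cite{SS} was established
in~\cite{ACKMR}, and the character was determined by Murai, Rhoades, and
Wilson~\cite{MRW}. In type $B$, Bhattacharya~\cite{Bha} proved that
\begin{equation}\label{bha}
\Hilb(\SRB_n^{n-k};q)=S_B^o[n,k].
\end{equation}
Bases and characters for all wreath products followed in~\cite{BR,BCJLR}.

With two commuting sets, Haiman~\cite{Hai02} computed the diagonal coinvariants
of the symmetric group from a vanishing theorem for the Procesi bundle on the
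Hilbert scheme. He conjectured that the same vanishing holds for the dual
bundle. Zabrocki~\cite{Zab} conjectured that adjoining the $\theta_i$ produces
the symmetric functions of the Delta Conjecture~\cite{HRW}. The sign component
of this statement was proved by Gonz\'alez, Lentfer, and Mularczyk~\cite{GLM}.

Type $B$ has an additional difficulty. Haiman~\cite{Hai94} found that
$\DSB_4^0$ has dimension $9^4+1$ rather than $9^4$. Gordon~\cite{Gor}
constructed a quotient of $\DSB_n^0$ of dimension $(2n+1)^n$, and Ajila and
Griffeth~\cite{AG} showed that it is proper for all $n\ge4$. As is pointed out
in~\cite{BCJLR}, there is not even a conjecture for the character of
$\DSB_n^0$. So an analogue of Zabrocki's formula cannot hold without
restriction, and one must find both the formula and its range of validity. See
Oblomkov~\cite{Obl} for recent work on the related $q,t$-Fuss--Catalan numbers.

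\subsection{Delta operators in type $B$}

Regard a partition $\mu$ as a set of cells $(i,j)$ with $i,j\ge0$. The cell
$(i,j)$ has {\em weight} $q^it^j$ and has the parity of $i+j$. Let $\cP_n$ be
the set of partitions with $n+1$ even cells and $n$ odd cells. For
$\mu\in\cP_n$, let $B_\mu$ be the sum and $T_\mu$ the product of the weights of
the odd cells. Put
$$
\Pi_\mu=\prod_{\substack{(i,j)\in\mu\text{ even}\\(i,j)\ne(0,0)}}(1-q^it^j),
\qquad
w_\mu=\prod_{\substack{c\in\mu\\ a(c)+l(c)\text{ odd}}}
(1-q^{a(c)+1}t^{-l(c)})(1-q^{-a(c)}t^{l(c)+1}),
$$
where $a(c)$ and $l(c)$ count the cells beyond $c$ in the first and second
coordinate directions. Finally, let $H_\mu$ be the bigraded $W$-character of
the fiber at $\mu$ of the bundle $P$ defined in Section~\ref{procesi}. Up to
conventions, the $H_\mu$ are wreath Macdonald polynomials.

\begin{defn}
For a symmetric function $f$, let
$$
D_n(f)=\sum_{\mu\in\cP_n} f[B_\mu]\,\frac{\Pi_\mu}{T_\mu w_\mu}\,H_\mu .
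$$
\end{defn}

We will see that $D_n(1)=\det$. Thus $D_n(f)=\Delta_f(\det)$, where $\Delta_f$
multiplies $H_\mu$ by $f[B_\mu]$. This is the counterpart of $\Delta'_fe_n$.

\subsection{Summary of results}

Our main result is the following.

\begin{thm}\label{main}
Let $0\le k\le n$.
\begin{enumerate}
\item[(a)] If $\nu_1\le3$, then $\chi^{\lambda,\nu}$ has the same bigraded
multiplicity in $\DSB_n^{n-k}$ as in $D_n(e_k)$. For $n\ge4$ this fails for
$\chi^{\emptyset,(n)}$ and $k=n$.
\item[(b)] There is a quotient algebra $Q_n$ of $\DSB_n$ with
$\ch Q_n^{n-k}=D_n(e_k)$. The map $\DSB_n\to Q_n$ is bijective in $y$-degree at
most $1$. It is bijective in all degrees if and only if $n\le3$.
\item[(c)] When $t=1/q$, the value of $D_n(e_k)$ at $w\in W$ is
$$
\det(w)\ q^{-k(2n-k)}\gau nk_{q^2}\frac{\det(1-q^{2k+1}w)}{\det(1-qw)}.
$$
In particular, $\dim Q_n=\sum_k\binom nk(2k+1)^n$.
\end{enumerate}
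\end{thm}

For $k=n$, part (c) is the character of Gordon's quotient. We do not determine
the multiplicities in $\DSB_n$ with $\nu_1\ge4$; for these, (b) gives only a
lower bound.

In Section~\ref{geom} we set up the geometry. The vanishing theorem,
Theorem~\ref{van}, is proved in Section~\ref{vanishing}. It uses neither the
$n!$ theorem nor polygraphs. In Section~\ref{chars} we construct $Q_n$, prove
(c), and show that $D_n(f)$ is an actual character for every Schur function
$f$. Section~\ref{full} compares $Q_n$ with $\DSB_n$ and derives a
$q,t$-analogue of $S_B^o[n,k]$. The last section contains some questions.

\section{Symmetric Hilbert schemes}\label{geom}

In this section we introduce a resolution of $\C^{2n}/W$ and realize $\Omega$
as a ring of sections on it. See~\cite{Nak,Hai02} for background on Hilbert
schemes.

\subsection{The resolution}

Let $X$ be the part of the fixed locus of $-1$ in $\Hilb^{2n+1}(\C^2)$ where the
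even and odd parts of $\C[x,y]/I$ have dimensions $n+1$ and $n$. It is smooth
and symplectic. It is a Nakajima quiver variety, and so is
connected~\cite{CB}. Its general point is a set
$\{0,\pm p_1,\ldots,\pm p_n\}$, and the Hilbert--Chow map gives a projective
resolution $\pi:X\to\C^{2n}/W$. Symplectic resolutions are
semismall~\cite{Kal}. So the preimage of a closed set of codimension $2c$ has
codimension at least $c$.

Each $I\in X$ is contained in $\fm=(x,y)$. The even and odd parts of $\fm/I$
form the {\em tautological bundles} $\cV_+$ and $\cV_-$, both of rank $n$. We
put $\cV=\cV_+\oplus\cV_-$.

Let $X^\circ$ be the open set where some linear form generates the algebra
$\C[x,y]/I$. Outside $X^\circ$, either two of the $p_i$ vanish or three of them
agree up to sign. These conditions have codimension $4$, so
$X\setminus X^\circ$ has codimension at least $2$.

The set $X^\circ$ is covered by the $GL_2$-translates of the chart
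$U\cong\C^{2n}$ of ideals
$$
\Big(x\prod_{i=1}^n(x^2-x_i^2),\ \ y-\sum_{a=1}^n c_ax^{2a-1}\Big).
$$
Let $\widetilde U$ be the affine space with coordinates $x_i$ and $c_a$. It is
finite and flat over $U=\widetilde U/W$, and it maps to $\C^{2n}$ by
$y_i=\sum_ac_ax_i^{2a-1}$.

\subsection{The Procesi bundle}\label{procesi}

Consider $S$ as a sheaf on $\C^{2n}/W$. Over $U$, the quotient of $\pi^*S$ by
its torsion is $\cO_{\widetilde U}$. So this quotient is locally free on
$X^\circ$.

\begin{defn}
Let $P$ be the direct image on $X$ of
$(\pi^*S/\text{torsion})|_{X^\circ}$.
\end{defn}

This is a reflexive sheaf of algebras, equivariant for $W$ and $GL_2$.
Theorem~\ref{van} will show that it is locally free. The torus fixed points of
$X$ are the monomial ideals $I_\mu$ for $\mu\in\cP_n$, and $H_\mu$ is by
definition the character of the fiber of $P$ at $I_\mu$. Among the Procesi
bundles classified by Losev~\cite{Los}, $P$ is the one generated by global
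sections in codimension one. For the relation between fibers of Procesi bundles
and wreath Macdonald polynomials see~\cite{BF}. These two facts explain our
terminology but are not used in the proofs.

Evaluation at $p_i$ gives maps $\cV_\pm\to P$, first on $X^\circ$ and hence on
$X$. We identify $\theta_i$ with the evaluation $\cV_-\to P$, which is a
section of $P\otimes\cV_-^*$.

\begin{lem}\label{sections}
We have $H^0(X,P\otimes\La^e\cV_-^*)=\Omega^e$.
\end{lem}
\begin{proof}
Over the free $W$-orbits, $\pi$ is an isomorphism and the $\theta_i$ are a
basis of $P\otimes\cV_-^*$ over $P$. So a section has a unique expression
$\sum_Tg_T\theta_T$, where $\theta_T$ is the ordered product of the $\theta_i$
with $i\in T$ and $g_T$ is regular on the free locus of $\C^{2n}$. The
complement of this locus has codimension $2$, so $g_T\in S$.
\end{proof}

The $\det$-isotypic part of $P$ is $\det\cV_-$. On $X^\circ$, multiplication
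followed by projection to this part is a perfect pairing, since the ordinary
coinvariant algebra is Gorenstein. Ignoring the action of $W$, it follows that
$P^*\cong P\otimes(\det\cV_-)^{-1}$.

\section{Vanishing of cohomology}\label{vanishing}

This section is devoted to the following result.

\begin{thm}\label{van}
The sheaf $P$ is locally free, and for all $i>0$ and $l\ge0$ we have
$$
H^i\big(X,\ P\otimes(\det\cV_-)^{-1}\otimes\cV^{\otimes l}\big)=0 .
$$
\end{thm}

We first treat commuting triangular matrices with no stability condition. Here
we adapt the method of Ginzburg~\cite{Gin}, who obtained the type $A$ Procesi
bundle from the Hodge filtration on the Harish-Chandra module. See~\cite{Ma,BHM}
for other uses of his method, and~\cite{BNS} for Harish-Chandra modules on
cyclic quivers. We then impose stability one step of the flag at a time, using
the weight argument for local cohomology due to Teleman~\cite{Tel}; see
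also~\cite{HL}. The dual bundle misses the usual weight inequality by one. The
point of our proof is that the resulting error term is a smaller case of the
same problem.

\subsection{Hodge modules}

Let $\cM$ be a polarizable Hodge module on a smooth variety $Y_1$, viewed as a
filtered left $D$-module. Then $\gr\cM$ is a coherent sheaf on $T^*Y_1$, whose
grading we ignore. We need the decomposition theorem and the following facts.

\begin{thm}[{Saito~\cite[5.1.13, 5.3.1]{Sai}, Laumon~\cite{Lau}}]\label{saito}
The sheaf $\gr\cM$ is Cohen--Macaulay of pure dimension $\dim Y_1$. Let
$f:Y_1\to Y_2$ be a projective map of smooth varieties, and consider
$$
T^*Y_1\stackrel{\phi}{\longleftarrow}Y_1\times_{Y_2}T^*Y_2
\stackrel{\psi}{\longrightarrow}T^*Y_2 .
$$
Then each ${\cal H}^if_+\cM$ is a polarizable Hodge module, and
$$
\gr{\cal H}^if_+\cM\cong
{\cal H}^iR\psi_*(\omega_{Y_1/Y_2}\otimes L\phi^*\gr\cM).
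$$
\end{thm}

\subsection{Commuting triangular matrices}

Let $V=V_+\oplus V_-=L_1\oplus\cdots\oplus L_n$, where $L_i$ is the sum of an
even line $L_i^+$ and an odd line $L_i^-$. Let $G=GL(V_+)\times GL(V_-)$. Let
$B$ be the Borel subgroup preserving the flag of subspaces
$V_{>m}=L_{m+1}\oplus\cdots\oplus L_n$. The Lie algebras are $\fg$ and $\fb$,
and $\fb^\circ\subset\fb$ consists of the elements with trace zero on each
diagonal block $L_i$.

Let $\fr$ be the space of odd endomorphisms of $V$. Let $\fp\subset\fr$ consist
of those preserving the flag, and $\fu\subset\fp$ of those with zero diagonal
blocks. The trace form identifies $\fr$ with $\fr^*$, and $\fu^\perp=\fp$. For
$J\subseteq[n]$ consider the character
$$
\ell_J=\bigotimes_{i\in J}L_i^+\otimes(L_i^-)^{-1}
$$
of $B$. On $G\times_B\fp^2$ let $K$ be the Koszul complex, in nonpositive
degrees, of the section $[x,y]\in\fb^\circ$. Let
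$\varpi:G\times_B\fp^2\to\fr^2$ be the natural map.

\begin{prop}\label{unstable}
For every $J$, the complex $\cF_J=R\varpi_*(K\otimes\ell_J)$ is a sheaf in
degree zero. It is Cohen--Macaulay of pure dimension $2n^2+n$.
\end{prop}
\begin{proof}
Let $\rt=G\times_B\fp$, the variety of pairs consisting of a flag and an
$x\in\fr$ preserving it. Let $a_i:L_i^+\to L_i^-$ and $b_i:L_i^-\to L_i^+$ be
the entries of the $i$th diagonal block of $x$. Each $a_ib_i$ is a function on
$\rt$. Define
$$
Y=\{z_i^2=a_ib_i\text{ for all }i\}\subset\rt\times\C^n .
$$
It has dimension $d=2n^2$, and its smooth locus $Y^\circ$ is where
$(a_i,b_i)\ne0$ for all $i$. The function $\det(x:V_+\to V_-)$ has even divisor
on $Y^\circ$. So its square root defines a rank one local system $\cL$ on
$Y^\circ$. Let $\cM$ be the intersection cohomology Hodge module of $\cL$. We
will apply Theorem~\ref{saito} to $f:\rt\times\C^n\to\fr\times\C^n$.

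\medskip
{\em Step 1: the sheaf $\gr\cM$.}
Choose a section of $G\to G/B$ over an open set $O$, with values in
$SL(V_+)\times SL(V_-)$. It identifies $\rt|_O$ with
$O\times\fu\times(\C^2)^n$, and the determinant with $\prod a_i$. Consider the
finite map
$$
g:O\times\fu\times\C^{2n}\to\rt|_O\times\C^n,\qquad
(a_i,b_i,z_i)=(\alpha_i^2,\beta_i^2,\alpha_i\beta_i).
$$
Over $O$, the module $\cM$ is the summand of $g_+\cO$ which is odd under each
change of sign $(\alpha_i,\beta_i)\mapsto(-\alpha_i,-\beta_i)$. In particular,
the underlying perverse sheaf is the extension by zero of $\cL[d]$.

Use stars for cotangent coordinates. By Theorem~\ref{saito}, $\gr g_+\cO$ is
the tensor product of the functions on the zero section of $T^*(O\times\fu)$
with $n$ copies of the complete intersection
$$
\C[\alpha,\beta,a^*,b^*,z^*]/(2\alpha a^*+\beta z^*,\ 2\beta b^*+\alpha z^*).
$$
The relations show that the odd part of this ring is generated by $\alpha$ and
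$\beta$ over the domain $\C[a,b,a^*,b^*]/(aa^*-bb^*)$. It has generic rank two,
so it is free on $\alpha,\beta$.

Let $C'\subset T^*\rt$ be the annihilator of the vertical subbundle $\fu$. An
element of $\fb$ which is scalar on each diagonal block moves $x$ in the
direction of $\fu$. So on $C'$ the moment map for $G$ takes values in
$\fb^\circ$. In our chart its components are the fiber coordinates of $T^*O$
and the $a_ia_i^*-b_ib_i^*$. Hence it is a regular section. If $C$ is its zero
scheme, then over $O$ the sheaf $\gr\cM$ is a free $\cO_C$-module on the
products $\prod_{i\in J}\alpha_i\prod_{i\notin J}\beta_i$.

A change of section replaces $(a_i,b_i)$ by $(s_ia_i,s_i^{-1}b_i)$, where
$\prod s_i=1$. After adjoining square roots of the $s_i$ with product $1$, it
lifts to the $\alpha_i$ and $\beta_i$. The lift fixes $\prod\alpha_i$ and the
forms $d\alpha_i\,d\beta_i$ and $da_i\,db_i\,dz_i$. It multiplies the generator
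indexed by $J$ by $\prod_{i\in J}s_i$. So the direct image of $\gr\cM$ on
$T^*\rt$ is $\bigoplus_J\cO_C\otimes\ell_J$.

\medskip
{\em Step 2: the direct image.}
The map $\rt\times\fr\to T^*\rt$ sends $y\in\fr$ to the covector
$\tr(y\,dx)$. It is transverse to $C'$, the preimage of $C'$ is
$G\times_B\fp^2$, and the moment map pulls back to $[x,y]$. So the derived
pullback of $\cO_C$ is $K$. Also, $\omega_{\rt}$ is trivial because $\fp$ and
the nilradical of $\fb$ have the same determinant. Theorem~\ref{saito} now
identifies $\bigoplus_J{\cal H}^i(\cF_J)$ with the direct image of
$\gr{\cal H}^if_+\cM$ on $T^*\fr=\fr^2$. This direct image is coherent, since
$\varpi$ is proper. So the support is finite over $\fr^2$, and the
Cohen--Macaulay property and the dimension are preserved. It remains to show
that $\cI=Rf_!\cL[d]$ is perverse.

\medskip
{\em Step 3: perversity.}
The complex $\cI$ is pure and self-dual. If it were not perverse, the
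decomposition and relative hard Lefschetz theorems would give a nonzero map
$\cI\to\cI[-j]$ for some $j>0$. By Verdier duality,
$$
\Hom(\cI,\cI[-j])^*=
H_c^{2d+j}(Y^\circ\times_{\fr\times\C^n}Y^\circ,\ \cL\boxtimes\cL).
$$
Stratify the fiber product by the relative position of the two flags, which is
a pair of permutations $(w_+,w_-)$. Over a fixed pair of flags, choose a basis
of $V$ adapted to both. Then $x$ ranges over a coordinate subspace of $\fr$.

Suppose $w_+=w_-$ has length $h$, and put $N=\binom n2$. The pairs of flags
form a variety of dimension $2N+2h$. There are $2(N-h)+2n$ entries of $x$, and
finitely many choices for $z$. So the stratum has dimension at most
$4N+2n=d$, and it has no cohomology in degree above $2d$.

Suppose instead that $w_+(i)\ne w_-(i)$ for some $i$. Then the two basis
vectors in step $i$ of the first flag lie in different steps of the second. So
one of $a_i,b_i$ vanishes identically. The other is an unconstrained coordinate
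in $\C^*$, and is not in a diagonal block for the second flag. Thus the fiber
over the pair of flags is a product with $\C^*$. Around this $\C^*$ the first
copy of $\cL$ has monodromy $-1$ and the second has monodromy $1$. So the
stratum has no compactly supported cohomology at all. This finishes the proof.
\end{proof}

\subsection{Stability}

Let $A_n=\fp^2\times V_-^2$, with points $(x,y,u,v)$. Let $K_n$ be the Koszul
complex on $A_n$ of
$$
([x,y],\ xv-yu)\in\fb^\circ\oplus V_+ .
$$
Let $A_n^m$ be the open set where $u$ and $v$ generate $V/V_{>m}$ under $x$ and
$y$. Call a character of $B$ {\em admissible} if it is
$\ell_J\otimes(\det V_-)^{-1}$ for some $J$. We write $H_B^i$ for equivariant
hypercohomology.

\begin{prop}\label{stable}
If $\kappa$ is admissible, $0\le m\le n$, and $i>0$, then
$$
H^i_B(A_n^m,\ K_n\otimes\kappa\otimes V^{\otimes l})=0 .
$$
\end{prop}
\begin{proof}
We induct on $m$, for all $n$ at once. Let $m=0$. By
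Proposition~\ref{unstable}, the direct image of our complex on the affine space
$\fr^2\times V_-^2$ lies in nonpositive degrees. Since $G$ is reductive, the
claim follows.

Let $m\ge1$. At a point of $A_n^{m-1}\setminus A_n^m$, the subspace of
$V/V_{>m}$ generated by $u$ and $v$ is a graded complement of exactly one
$N\in\{L_m,L_m^+,L_m^-\}$. Let $A_N$ be the corresponding locus. The locus for
$L_m$ is closed, and the other two are closed in its complement. So it suffices
to show that hypercohomology with supports in each $A_N$ vanishes in degrees
$i\ge2$.

Let $\C^*\subset B$ scale $N$ and fix the other lines $L_i^\pm$. Its weights on
$A_n$, on $\fb$, and on $\fb^\circ\oplus V_+$ lie in $\{-1,0,1\}$. The group
$B$ is transitive on the graded complements of $N$, so $A_N=B\times_{B'}A'$.
Here $B'$ is the stabilizer of the coordinate complement, and its Lie algebra
is the part of $\fb$ of weight at most $0$. The set $A'$ is the part of $A_n$
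of weight at most $0$, subject to an open condition on the coordinates of
weight $0$.

Thus $A_N$ is smooth. Along the fixed locus, its normal bundle $\cN$ is the
weight $1$ part of $A_n$ modulo the weight $1$ part of $\fb$. Let $c$ be the
rank of $\cN$. Filtering by order of pole, the hypercohomology with supports in
degree $i$ is built from the groups
\begin{equation}\label{local}
H^{i-c}_{B'}\big(A',\ \Sym^j\cN\otimes\det\cN\otimes K_n\otimes\kappa\otimes
V^{\otimes l}\big),\qquad j\ge0 .
\end{equation}

Let $r$ be the dimension of the weight $1$ part of $\fb^\circ\oplus V_+$.
Counting matrix entries gives the following table.
$$
\begin{array}{c|ccc}
N & c & r & \text{weight of }\kappa\\ \hline
L_m & 2m & 2m-1 & -1\\
L_m^+ & m+1 & m & \ge0\\
L_m^- & m+3 & m-1 & \ge-2
\end{array}
$$
The functions on $A'$, the cochains of the weight $-1$ subgroup of $B'$, and
$V^{\otimes l}$ all have nonnegative weights. The generators of $K_n$ have
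weights at least $-r$, while $\Sym^j\cN\otimes\det\cN$ has weight $j+c$. Only
total weight zero contributes to~\eqref{local}. So these groups vanish when
$N=L_m^\pm$.

When $N=L_m$, total weight zero is attained only if every factor has its least
weight. This means that $j=0$, that all $r$ Koszul generators of weight $-1$
are used, and that we restrict to the fixed locus and to the centralizer of
$\C^*$. The fixed locus is $A_{n-1}^{m-1}\times\C^4$, where the first factor is
formed from the $L_i$ with $i\ne m$. The centralizer is
$B_{n-1}\times(\C^*)^2$, with $B_{n-1}$ the corresponding Borel subgroup. The
remaining Koszul generators give $K_{n-1}$ and the equation of a quadric in
$\C^4$.

Put $V'=L_1\oplus\cdots\oplus L_{m-1}$. As characters of $B_{n-1}$, the weight
$1$ parts of $A_n$, $\fb$, and $\fb^\circ\oplus V_+$ have determinants
$(\det V')^{-2}$, $(\det V')^{-1}$, and $(\det V')^{-1}$. So $B_{n-1}$ acts
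trivially on the product of $\det\cN$ with the $r$ Koszul generators. Since
$c-r=1$, the group~\eqref{local} is a weight space of the coordinate ring of
the quadric tensored with
$$
H^{i-1}_{B_{n-1}}\Big(A_{n-1}^{m-1},\ K_{n-1}\otimes\kappa'\otimes
\big({\textstyle\bigoplus_{s\ne m}}L_s\big)^{\otimes l}\Big),
$$
where $\kappa'$ is admissible. By induction this is zero for $i\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
The group $G$ acts freely on the open subset of $\fr^2\times V_-^2$ where $u$
and $v$ generate $V$. Let $\widehat X$ be the quotient. A point with $[x,y]=0$
and $xv=yu$ is a quotient module of $\fm$, with $u$ and $v$ the images of the
two generators. So these equations cut out the scheme $X$ in $\widehat X$, and
$V$ descends to $\cV$.

The sheaf $\cF_J$ gives a Cohen--Macaulay sheaf on $\widehat X$ of pure
dimension $3n$, and the entries of $[x,y]$ annihilate it. The $n$ equations
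$xv=yu$ cut its support down to a subset of $X$, which has dimension $2n$. So
they form a regular sequence on it. The quotient $P_J$ is a maximal
Cohen--Macaulay module on the smooth variety $X$, hence is locally free.
Proposition~\ref{stable} with $m=n$ says that
$P_J\otimes(\det\cV_-)^{-1}\otimes\cV^{\otimes l}$ has no higher cohomology. So
it suffices to show $\bigoplus_JP_J\cong P$. Both sheaves are reflexive, so we
may work on $X^\circ$.

The zero scheme of $K_n$ on $A_n^n/B$ parametrizes points of $X$ together with
a flag of graded submodules of $\cV$ having quotients $L_i$. Over $U$ we have
$\cV=x\cO[x]/(xF(x^2))$ with $F$ monic, and such a flag is a factorization
$F(s)=\prod(s-s_i)$. So over $X^\circ$ the zero scheme is finite and has the
expected dimension $2n$, and $K_n$ resolves its structure sheaf. It follows
that $\bigoplus_JP_J$ is the direct image of
$\bigotimes_i\big(L_i\otimes(L_i^-)^{-1}\big)$.

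Let $x_i$ and $y_i$ act on the factor $L_i$, and apply $S$ to the unit section
of $P_\emptyset$. This gives a map $S\otimes\cO\to\bigoplus_JP_J$ on $X^\circ$.
Over $U$ we have $L_i\otimes(L_i^-)^{-1}=\cO[x_i]/(x_i^2-s_i)$, so the map is
the surjection onto $\cO_{\widetilde U}=P|_U$. The same holds on each translate
of $U$.
\end{proof}

\section{Characters}\label{chars}

We now restrict to the zero fiber and localize, following the plan
of~\cite{Hai02}.

\subsection{The zero fiber}

Let $\tau:\cV_+\to\cO_X$ send $f$ to $\tr(f|\cV_-)=\sum_if(p_i)$, and let $Z$
be its zero scheme. Then $Z=\pi^{-1}(0)$. It is projective, and has dimension
at most $n$ by semismallness. So $\tau$ is a regular section, and
\begin{equation}\label{koszul}
0\to\La^n\cV_+\to\cdots\to\cV_+\stackrel{\tau}{\to}\cO_X\to\cO_Z\to0
\end{equation}
is exact.

\begin{defn}
Let $Q_n=\bigoplus_eH^0(Z,P\otimes\La^e\cV_-^*)$.
\end{defn}

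\begin{thm}\label{quot}
For every Schur function $s_\rho$, the expression $D_n(s_\rho)$ is the
character of a finite-dimensional bigraded $W$-module. Furthermore,
$\ch Q_n^{n-k}=D_n(e_k)$, the sequence
\begin{equation}\label{pres}
H^0(X,P\otimes\La^e\cV_-^*\otimes\cV_+)\stackrel{\tau}{\longrightarrow}
\Omega^e\longrightarrow Q_n^e\longrightarrow0
\end{equation}
is exact, and $Q_n$ is a quotient algebra of $\DSB_n$.
\end{thm}
\begin{proof}
Let $E$ be the tensor product of $P\otimes(\det\cV_-)^{-1}$ with the Schur
functor of shape $\rho$ applied to $\cV_-$. Tensor~\eqref{koszul} with $E$. By
Theorem~\ref{van}, we get a resolution of $E|_Z$ by bundles without higher
cohomology. So $E|_Z$ has no higher cohomology, and the resolution stays exact
on global sections.

The cotangent space of the Hilbert scheme at $I_\mu$ has weights
$q^{a(c)+1}t^{-l(c)}$ and $q^{-a(c)}t^{l(c)+1}$ for $c\in\mu$. Those of $X$ are
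the ones of even degree. So the Atiyah--Bott formula gives
$\ch H^0(Z,E)=D_n(s_\rho)$. For $\rho=(1^k)$ we have
$E=P\otimes\La^{n-k}\cV_-^*$, and Lemma~\ref{sections} gives~\eqref{pres}.

Finally, the power sums~\eqref{power} vanish on $Z$. The first is $\tau(f)$,
and the second is the section $h\mapsto\tau(gh)$ of $\cV_-^*$.
\end{proof}

\subsection{A product formula}

The hooks in $\cP_n$ are the partitions with ideals $(xy,x^{2i+1},y^{2j+1})$,
where $i+j=n$.

\begin{lem}\label{hook}
For such a hook $\mu$ we have
$$
H_\mu=\Pi_\mu\cdot\ch\Ind_{W_i\times W_j}^W
\C[x_1,\ldots,x_i,y_{i+1},\ldots,y_n].
$$
\end{lem}
\begin{proof}
Let $C\cong\C^n$ be the family of ideals $(xy,\,xf(x^2),\,yg(y^2))$ in $X$,
with $f$ and $g$ monic of degrees $i$ and $j$. The induced module is the ring
of functions on the disjoint union of $\binom ni$ coordinate subspaces of
$\C^{2n}$. It is free over the coordinate ring of $C$, and the right side of
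the formula is the character of its fiber at $I_\mu$.

Let $C^\circ$ be the open set where $f(0)\ne0$ or $g(0)\ne0$. It lies in
$X^\circ$, and over it the coordinate subspaces do not meet. So on $C^\circ$
both $P$ and the induced module are locally free quotients of $S\otimes\cO$.
They agree generically, and hence on $C^\circ$. The complement of $C^\circ$ has
codimension at least $2$, so the two bundles are equivariantly isomorphic on
$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Set $t=1/q$. No $w_\mu$ vanishes, while $\Pi_\mu=0$ if $(1,1)\in\mu$. So only
hooks contribute. For the hook above,
$$
\frac{\Pi_\mu^2}{w_\mu}=(-1)^nq^{(n+1)(n-2j)},\qquad
\frac{e_k[B_\mu]}{T_\mu}=q^{(n-k)(2j-n)-k(n-k)}\gau nk_{q^2}.
$$
The second equation is the $q$-Binomial Theorem for the weights
$q^{1-2i},q^{3-2i},\ldots,q^{2j-1}$.

For $w\in W_j$ we have $1/\det(1-w/q)=(-q)^j\det(w)/\det(1-qw)$. Also
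$\La^j\C^n$ is induced from $1\otimes\det$. So Lemma~\ref{hook} gives
$$
H_\mu(w)=\Pi_\mu\,(-q)^j\,\frac{\tr(w|\La^j\C^n)}{\det(1-qw)} .
$$
Summing over $j$, the value of $D_n(e_k)$ at $w$ is
$$
(-1)^nq^{n(k+1)-k(n-k)}\gau nk_{q^2}
\frac{\det(1-q^{-2k-1}w)}{\det(1-qw)} .
$$
Now use $\det(1-s^{-1}w)=(-s)^{-n}\det(w)\det(1-sw)$ with $s=q^{2k+1}$.
\end{proof}

Letting $q\to1$ shows that $Q_n^{n-k}$ is a sum of $\binom nk$ copies of
$\det\otimes\C[({\mathbb Z}/(2k+1))^n]$. For $k=0$ it is one-dimensional, so it
is spanned by $\theta_1\cdots\theta_n$. This proves that $D_n(1)=\det$.

\section{The full coinvariant algebra}\label{full}

The kernel of $\DSB_n\to Q_n$ comes from sections in~\eqref{pres} which are not
given by polynomials. We will bound these by a cohomology group on a surface.

\subsection{Splines}

\begin{defn}
Let $J\subseteq[n]$ and $d\in\{1,2\}$. A {\em spline of type $d$ on $J$} is a
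family $(f_i)_{i\in J}$ in $S$ such that
\begin{enumerate}
\item $f_i\in(x_i,y_i)^d$, and
\item $f_i=\epsilon^df_j$ on the subspace $p_i=\epsilon p_j$, for $i\ne j$ and
$\epsilon=\pm1$.
\end{enumerate}
It is {\em polynomial} if $f_i=F(p_i)$ for some $F\in S[b_1,b_2]$ whose terms
have degrees $d,d+2,\ldots$ in $b=(b_1,b_2)$. We denote these spaces by
$\Spl_d(J)\supseteq\Pol_d(J)$.
\end{defn}

The group $W_J$ acts on splines so that $F\mapsto(F(p_i))$ is equivariant, with
$b$ fixed. Write $\delta(b,p)=b_1y-b_2x$ for $p=(x,y)$.

Let $\Sigma=T^*{\mathbb P}^1$ be the minimal resolution of the $b$-plane modulo
$\pm1$. For $s\ge0$, the sections of $\cO(s)$ on $\Sigma$ are the polynomials in
$b$ with terms of degrees $s,s+2,\ldots$. The group $H^1(\Sigma,\cO(-s))$ has a
basis of \v{C}ech classes $b_1^{-\alpha}b_2^{-\beta}$, where $\alpha,\beta\ge1$
and $\alpha+\beta\in\{s,s-2,\ldots\}$.

\begin{lem}\label{spline}
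There is an equivariant isomorphism
$$
\Spl_d(J)/\Pol_d(J)\cong
\bigoplus_{\substack{D\subseteq J\\ \#D\ge d+2}}
H^1(\Sigma,\cO(d-\#D))\otimes\bigotimes_{i\in J\setminus D}(x_i,y_i)^2
\otimes\bigotimes_{i\notin J}\C[x_i,y_i].
$$
The group $W_D$ acts on the factor $H^1$ by $\chi^{\emptyset,(\#D)}$, and this
factor lies in $y$-degrees at least $d+1$.
\end{lem}
\begin{proof}
Evaluating the even and odd parts of a polynomial at $b$ gives a map
$$
\C[x,y]\otimes\cO\to\cO\oplus\cO(1)
$$
on $\Sigma$. It is already surjective on the span of $1,x,y$, where its kernel
is the copy of $\cO(-1)$ spanned by $\delta$. Since $H^1(\cO(-1))=0$, the whole
kernel is $\cK\cong\cO(-1)\oplus(\fm^2\otimes\cO)$. We choose the splitting to
respect the bigrading and the parity in $(x,y)$.

Take the tensor product over $J$ of copies of this two-term complex. Tensor it
with $\cO(d)$ and with the polynomials in the remaining variables. The result
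is a right resolution of $\cK^{\otimes J}(d)$, with those variables adjoined,
by sheaves without higher cohomology.

Its sections in degree $0$ are the polynomials $F$. Adding the two components
identifies $H^0(\cO(d)\oplus\cO(d+1))$ with $\fm^d$. So, renaming $b$ as $p_i$
in the $i$th summand, the sections in degree $1$ are the families satisfying
condition~1, and the differential is $F\mapsto(F(p_i))$. A section in degree
$2$ is determined by its values at $(p_i,p_j)=(\pm b,\pm b)$. So the cocycle
condition is condition~2.

The quotient is therefore $H^1$ of our sheaf. Expanding $\cK^{\otimes J}$ gives
the formula, with $D$ the set of factors $\cO(-1)$. The last statement follows
from the form $b_1^{-\alpha}b_2^{-\beta}\prod_{i\in D}\delta(b,p_i)$ of the
basis elements.
\end{proof}

We will need explicit representatives when $d=1$ and $D=\{i,j,l\}$. The factor
$H^1$ is then a line. It is spanned by the spline on $D$ with $f_i=f_j=0$ and
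$$
f_l=\delta(p_l,p_i)\,\delta(p_l,p_j).
$$
Indeed, suppose this spline were polynomial. By averaging, $F$ could be taken
of degree $4$ and odd in each of $b,p_i,p_j,p_l$, hence linear in each. It
would then be divisible by both $\delta(b,p_i)$ and $\delta(b,p_j)$, which is
impossible.

For $g\in\fm^2$ let $\widetilde g(b,p)\in H^0(\cK)$ be its lift under the
splitting. It is even in $b$ and vanishes at $p=\pm b$. Multiplying cocycles,
we see that the whole summand indexed by $D$ is spanned by the splines on $J$
whose only nonzero entry is
\begin{equation}\label{three}
f_l=\delta(p_l,p_i)\,\delta(p_l,p_j)
\prod_{a\in J\setminus D}\widetilde g_a(p_l,p_a)\prod_{a\notin J}h_a(p_a),
\end{equation}
where the $g_a\in\fm^2$ and the $h_a$ are monomials.

\subsection{The kernel}

Fix $e$ and let $M=H^0(X,P\otimes\La^e\cV_-^*\otimes\cV_+)$. Evaluating $\cV_+$
at the points $p_i$ identifies $\phi\in M$ with a family
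$(\phi_1,\ldots,\phi_n)$ in $\Omega^e$, and $\tau\phi=\sum\phi_i$. Write
$\phi_i=\sum_T\phi_{i,T}\theta_T$.

\begin{lem}\label{coeff}
Let $\phi\in M$.
\begin{enumerate}
\item[(a)] For $\#T=e$, the family $(\phi_{i,T})_{i\notin T}$ is a spline of
type $2$.
\item[(b)] Suppose all these splines vanish, so that
$\phi_i=\theta_i\sum_{T\not\ni i}\psi_{i,T}\theta_T$ with $\#T=e-1$. Then each
$(\psi_{i,T})_{i\notin T}$ is a spline of type $1$.
\end{enumerate}
\end{lem}
\begin{proof}
We work on $\widetilde U$. The divisor $x_i=\epsilon x_j$ dominates the
subspace $p_i=\epsilon p_j$. The order of an element of $S$ along the divisor
$x_i=0$ is its $(x_i,y_i)$-adic order. The rational basis of $\cV_-$ dual to the
$\theta_j$ is
$$
\eta_j=\frac{x}{x_j}\prod_{i\ne j}\frac{x^2-x_i^2}{x_j^2-x_i^2}.
$$
So $\phi_{i,T}$ is the value at $x=x_i$ of $\phi(\eta_T)$, which is an even
polynomial in $x$ without constant term. For $i,j\notin T$, its coefficients
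have no pole along $x_i=0$ or $x_i=\epsilon x_j$. This proves (a).

For (b), $\psi_{i,T}$ is the value at $x_i$ of $\phi(\eta_i\wedge\eta_T)$. This
vanishes along $x_i=0$, since $\eta_i$ has only a simple pole there. Next,
$\eta_j+\epsilon\eta_i$ has no pole along $x_i=\epsilon x_j$. By hypothesis, the
values of $\phi((\eta_j+\epsilon\eta_i)\wedge\eta_T)$ at $x_j$ and $x_i$ are
$\psi_{j,T}$ and $\epsilon\psi_{i,T}$. So these agree on that divisor.
\end{proof}

\begin{thm}\label{kernel}
The kernel of $\DSB_n\to Q_n$ lies in $y$-degrees at least $2$, and each of its
constituents $\chi^{\lambda,\nu}$ has $\nu_1\ge4$.
\end{thm}
\begin{proof}
Let $f$ and $g$ be as in~\eqref{power}. The family $(f(p_i))$ is a section of
$\cV_+$. The family $(\theta_ig(p_i))$ is the section of
$\cV_-^*\otimes\cV_+$ given by multiplication by $g$. Let $M_0\subseteq M$ be
spanned by the $\Omega$-multiples of these families of $\theta$-degree $e$.
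Then $\tau M_0$ is the degree $e$ part of the coinvariant ideal. So
by~\eqref{pres}, the kernel in degree $e$ is a quotient of $M/M_0$.

Lemma~\ref{coeff} gives a map and an injection
$$
\rho_2:M\to\bigoplus_{\#T=e}\Spl_2([n]\setminus T),\qquad
\rho_1:\ker\rho_2\to\bigoplus_{\#T=e-1}\Spl_1([n]\setminus T).
$$
The families $(\theta_TF(p_i))$ with $F$ even show that $\rho_2(M_0)$ contains
all polynomial splines. The families $(\theta_i\theta_TF(p_i))$ with $F$ odd
show the same for $\rho_1(M_0\cap\ker\rho_2)$. So $M/M_0$ has a two-step
filtration by subquotients of sums of the spaces in Lemma~\ref{spline}. This
proves the statement about degrees.

If the restriction of $\chi^{\lambda,\nu}$ to some $W_N$ contains
$\chi^{\emptyset,\sigma}$, then $\sigma\subseteq\nu$ by the branching rule. So
the summands with $\#D\ge4$ contribute only constituents with $\nu_1\ge4$. We
are left with $d=1$ and $\#D=3$, that is, with the classes~\eqref{three}.

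For such a class, let $N$ be the union of $D$ with the set of $a\in T$ for
which $h_a=1$. Fix $N$, the set $T\setminus N$, and the monomials $g_a$ and
$h_a$ for $a\notin N$. Let $E$ be the span of the resulting classes as $D$ runs
over the $3$-subsets of $N$, and put $s=\#N-3$. The group $W_{N\setminus D}$
acts on $\theta_{N\setminus D}$ by $\det$. So by the Pieri rule, $E$ has
$W_N$-character
$$
\chi^{\emptyset,(4,1^{s-1})}+\chi^{\emptyset,(3,1^s)},
$$
where the first term is absent if $s=0$. We must show that the second
constituent comes from $M_0$.

For distinct $i,j\in N$, let $T'=(T\setminus N)\cup(N\setminus\{i,j\})$, which
has size $e$. Put
$$
F(b)=\delta(b,p_i)\,\delta(b,p_j)
\prod_{a\notin N\cup T}\widetilde g_a(b,p_a)\prod_{a\in T\setminus N}h_a(p_a).
$$
The family $(\theta_{T'}F(p_l))_l$ lies in $M_0$. It lies in $\ker\rho_2$,
because $F(p_l)=0$ for $l\notin T'$. Its image under $\rho_1$ consists, for
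each $l\in T'$, of a spline whose only nonzero entry is $f_l=\pm F(p_l)$.

If $l\in T\setminus N$, then $h_l(p_l)$ has a factor $x_l$ or $y_l$. Replacing
that factor by $b_1$ or $b_2$ in $F$ shows that this spline is polynomial. If
$l\in N$, then up to sign it is the basis element of $E$ with $D=\{i,j,l\}$. So
these families map to nonzero elements of $E$. As $\{i,j\}$ varies, they span a
quotient of a $W_N$-module with character
$\chi^{\emptyset,(3,1^s)}+\chi^{\emptyset,(2,1^{s+1})}$. Their span in $E$ must
therefore be the constituent $\chi^{\emptyset,(3,1^s)}$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
After Theorems~\ref{quot} and~\ref{kernel}, only the failure for $n\ge4$
remains. This is known from~\cite{Hai94,AG}, but the count is short. The
$\chi^{\emptyset,(n)}$-component of $S$ is the $n$th symmetric power of the
space of odd polynomials. It has dimension $n+1$ in its lowest degree $n$, and
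dimension $4n$ in degree $n+2$. There are three quadratic invariants. So the
multiplicity in $\DSB_n^0$ is at least $(n+1)+(n-3)$. By (c), the multiplicity
in $Q_n^0$ is the number of $W$-orbits on $({\mathbb Z}/(2n+1))^n$ whose entries
are distinct up to sign. This number is $n+1$.
\end{proof}

\begin{exa}
For $n=4$ and $e=0$, the only summand in Lemma~\ref{spline} is the line
$H^1(\Sigma,\cO(-2))$. So the kernel is one copy of $\chi^{\emptyset,(4)}$ in
bidegree $(3,3)$. This recovers Haiman's value $9^4+1$ without a computer.
\end{exa}

\subsection{$q,t$-Stirling numbers}

\begin{defn}
The {\em ordered type $B$ $q,t$-Stirling numbers} are
$$
S_B^o[n,k;q,t]=\Hilb(Q_n^{n-k};q,t).
$$
\end{defn}

\begin{cor}
These polynomials are symmetric in $q$ and $t$, have nonnegative coefficients,
and satisfy
\begin{enumerate}
\item[(a)] $S_B^o[n,k;q,0]=S_B^o[n,k]$,
\item[(b)] $S_B^o[n,k;q,1/q]=q^{-k(2n-k)}\gau nk_{q^2}[2k+1]_q^n$,
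\item[(c)] $\sum_{k=0}^n(-q)^{n-k}S_B^o[n,k;q,t]=[2n]_t!!$.
\end{enumerate}
\end{cor}
\begin{proof}
Symmetry comes from the action of $GL_2$. Part (a) follows from
Theorem~\ref{kernel} and~\eqref{bha}, and (b) is Theorem~\ref{main}(c) at
$w=1$. For (c), we have
$$
\sum_k(-q)^{n-k}\frac{e_k[B_\mu]}{T_\mu}
=\prod_{(i,j)\in\mu\text{ odd}}(1-q^{1-i}t^{-j}).
$$
This is zero unless $I_\mu=(x,y^{2n+1})$, in which case it equals
$w_\mu/\Pi_\mu$. So the alternating sum is the Hilbert series of this $H_\mu$,
which is $[2n]_t!!$ by Lemma~\ref{hook}.
\end{proof}

At $t=0$, part (c) is the type $B$ alternating sum identity of Sagan and
Swanson~\cite{SS}.

\begin{exa}
We have $S_B^o[2,1]=2+3q+2q^2+q^3$ and $\dim Q_2^1=18$. Since $Q_2^1$ is a
polynomial $GL_2$-module, these facts force
$$
S_B^o[2,1;q,t]=2+3(q+t)+2(q^2+qt+t^2)+(q^3+q^2t+qt^2+t^3).
$$
At $t=1/q$ this is $(q+q^{-1})(q+1+q^{-1})^2$, in agreement with (b).
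\end{exa}

\section{Comments and open questions}

\subsection{The remaining multiplicities}

Lemma~\ref{spline} gives explicit upper bounds for the kernel of
$\DSB_n\to Q_n$. To find the kernel itself, one must also determine the image
in $M/M_0$ of the term $\La^2\cV_+$ of~\eqref{koszul}. We have not been able to
do this, even when $e=0$.

\subsection{Other wreath products}

For the cyclic group of order $r$ in $SL_2$, the natural replacement for the
map $g$ in Proposition~\ref{unstable} is
$(\alpha_1,\ldots,\alpha_r)\mapsto
(\alpha_1^r,\ldots,\alpha_r^r,\alpha_1\cdots\alpha_r)$.
Does Theorem~\ref{van} hold for all $r$? Does it hold on the other components
of the fixed locus in the Hilbert scheme?

\subsection{More anticommuting variables}

With two anticommuting sets one is led to
$P\otimes\La^e\cV_-^*\otimes\La^{e'}\cV_-^*$. In the proof of
Proposition~\ref{stable}, the character $\kappa$ would then have weight $-2$ for
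$N=L_m$, and our induction does not apply. It would be interesting to find a
bundle which plays the same role for that algebra.

\end{document}
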